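\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CB}{\mathcal B}
\newcommand{\CR}{\mathcal R}
\newcommand{\CL}{\mathcal L}
\newcommand{\CO}{\mathcal O}
\newcommand{\CW}{\mathcal W}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\wb}{w_\bullet}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ch}{\operatorname{ch}}

\begin{document}

\title[Double Bruhat varieties over the integers]{Double Bruhat varieties over the integers: degenerations and path bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

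\begin{abstract}
We study the closures of the double Bruhat cells of a symmetric space, and of its embeddings, as schemes over $\Z$. They are flat, and their fibres are strongly $F$-regular in every positive characteristic. This includes characteristic $2$, where the model of the symmetric space itself can be singular.

We compute the flat degeneration of each of these varieties. It is the reduced cone over a union of projected Richardson varieties, which we list by means of Demazure products. We then construct one $\Z$-basis of the coordinate ring, indexed by Lakshmibai--Seshadri paths, that is compatible with all double Bruhat varieties. This gives a positive character formula for each of them.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Background and motivation}
The singularities of a Schubert variety, its degenerations and the character of its coordinate ring can all be described independently of the characteristic. The aim of this paper is such a description for the double Bruhat varieties of a symmetric space $G/K$.

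For a group, Brion--Polo \cite{BP00} studied the closures of the double cosets $B\dot wB$ in the wonderful compactification and computed their spaces of sections. Their $F$-regularity is due to Brion--Thomsen \cite{BT06} and He--Thomsen \cite{HT07}. For complete symmetric varieties and their $G$-orbit closures, Frobenius splittings were found by De Concini--Springer \cite{DCS99}, and a standard monomial theory by Chiriv\`i--Maffei \cite{CM03}. Bao--Song \cite{BS24,BS25} used quantum symmetric pairs to construct integral models of $G/K$ and of its embeddings.

The double Bruhat cells of $G/K$ come from the Poisson geometry of Evens--Lu \cite{EL06} and from Bao's work on total positivity \cite{Bao26}. In characteristic different from $2$, Bao--Song \cite{BS26} proved that their closures in any embedding are compatibly split and $F$-regular. They also showed that these closures meet the closed orbit of the wonderful compactification in unions of projected Richardson varieties, and identified the unions in codimension one.

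Three questions remain. Which projected Richardson varieties occur in general? What is the character of the coordinate ring? What happens at the prime $2$? The last question is not a formality. For $\mathrm{SL}_2/\mathrm{SO}_2$ the integral model is the surface $ac-b^2=1$, and its fibre at $2$ is singular and not homogeneous.

\subsection{Main results}
Let $\theta$ be an involution of a split reductive group $G$ over $\Z$, with Satake diagram $(\mathbf I_\bullet,\tau)$. Let $\wb$ and $P\supset B^+$ be the longest element and the parabolic subgroup attached to $\mathbf I_\bullet$. Let $S=\operatorname{Spec}A$ be the integral model of $G/K$ of Section~\ref{sec:space}. Put
\[
\mu:S\to G,\quad gK\mapsto g\theta(g)^{-1}\dot w_\bullet^{-1},
\qquad S^w=\mu^{-1}\big(\overline{B^+\dot wB^+}\big)\quad(w\ge\wb).
\]
The inverse image is scheme-theoretic. In characteristic different from $2$, the fibre of $S^w$ is the variety called $S_{ww_0}$ in \cite{BS26}.

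In Section~\ref{sec:emb} we attach a scheme $\mathbf X$ over $\Z$ to each affine embedding, and to each projective embedding whose boundary supports an ample divisor. The wonderful compactification is an example. Let $\mathbf X^w$ be the closure of $S^w$.

\begin{thmintro}[Theorem~\ref{thm:emb}]\label{A}
Each $\mathbf X^w$ is flat over $\Z$ and has integral geometric fibres. For every prime $p$, the fibres of the $\mathbf X^w$ in characteristic $p$ are compatibly split and strongly $F$-regular. They are globally $F$-regular if $\mathbf X$ is projective.
\end{thmintro}

The ring $A$ is filtered by the spherical dominant weights $\breve X^+$. Its associated graded ring is $R=\bigoplus_{\lambda\in\breve X^+}H^0(G/P,\CL_\lambda)$. Write $*$ for the Demazure product, $\CR_{v,a}$ for Richardson varieties, and $W^P$ for the set of minimal coset representatives. Define
\begin{equation}\label{eq:Y}
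Y^w=\bigcup_{b\in W^P}\pr\big(\CR_{\,b\wb,\;w*\tau(b)}\big),
\qquad \pr:G/B^+\to G/P .
\end{equation}

\begin{thmintro}[Corollaries~\ref{cor:deg} and~\ref{cor:closed}]\label{B}
Over any algebraically closed field, the associated graded ideal of the ideal of $S^w$ is the ideal of $Y^w$ in $R$. The irreducible components of $Y^w$ are the nonempty terms of \eqref{eq:Y} with $\ell(w\tau(b))=\ell(w)+\ell(b)$. In the wonderful compactification, $\mathbf X^w$ meets the closed orbit in the reduced scheme $Y^w$.
\end{thmintro}

To each Lakshmibai--Seshadri path $\eta$ of shape in $\breve X^+$ we attach an element $w(\eta)\in W$, by the explicit rule \eqref{eq:key}.

\begin{thmintro}[Theorem~\ref{thm:basis}]\label{C}
The ring $A$ has a $\Z$-basis $\{f_\eta\}$ indexed by these paths and adapted to the filtration. The element $f_\eta$ has weight $-\wt\eta$. For every $w$, the ideal of $S^w$ is spanned by the $f_\eta$ with $w(\eta)\not\le w$.
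\end{thmintro}

Thus the coordinate ring of $\mathbf X^w$ has character $\sum e^{-\wt\eta}$, summed over the paths with $w(\eta)\le w$ whose shapes are allowed by the embedding.

As an example, embed $\mathrm{GL}_n/\mathrm O_n$ in the space of symmetric matrices. Let $h$ be a Hessenberg function, and let $\overline{B^+\dot w_hB^+}$ be the set of invertible matrices whose $(j,i)$ entry vanishes for $j>h(i)$. The closure of $S^{w_h}$ is a linear space, and we obtain
\[
\prod_{i\le j\le h(i)}\frac1{1-x_ix_j}=\sum_{w(\eta)\le w_h}x^{\wt\eta},
\]
where the shape of $\eta$ runs over partitions with at most $n$ parts, all even. When $h$ is constant this is Littlewood's identity. In general it is a symmetric-space analogue of Lascoux's Cauchy formula for staircases \cite{Las03}.

The $F$-regularity in Theorem~\ref{A} is due to \cite{BS26} for odd $p$; our proof is different and treats all primes together. For a group and a one-sided Bruhat condition, Theorem~\ref{B} and the character formula recover results of \cite{BP00}. We do not treat projective embeddings without an ample boundary divisor. The basis of Theorem~\ref{C} depends on choices, and we do not compare it with the dual canonical basis of \cite{BS24}.

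\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects facts about flag varieties. Section~\ref{sec:space} treats $S$, its strata and its Frobenius splitting. The degeneration is computed in Section~\ref{sec:deg} and the basis is constructed in Section~\ref{sec:basis}. Section~\ref{sec:emb} deals with embeddings.

\section{Preliminaries}\label{sec:prelim}

\subsection{Symmetric pairs}
Throughout, $k$ is an algebraically closed field of any characteristic, and a subscript $k$ denotes base change. Fix a split maximal torus $T\subset G$ and opposite Borel subgroups $B^\pm=TU^\pm$. Let $X$, $X^+$ and $W$ be the weight lattice, the dominant weights and the Weyl group.

Let $\theta$ be the involution of $G$ attached to an $\imath$root datum \cite{BS22}. Every symmetric pair in characteristic different from $2$ is a base change of such a pair. Write $P=LU_P^+$, and let $U_P^-$ be opposite to $U_P^+$. The involution $\theta$ preserves $T$ and acts on $X$ by $-\wb\tau$. It fixes the derived group of $L$ pointwise and exchanges $U_P^+$ and $U_P^-$. Choose integral representatives $\dot w$, with $\dot w_\bullet$ in the derived group of $L$. The automorphism
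\[
\vartheta=\operatorname{Int}(\dot w_\bullet)\circ\theta
\]
exchanges $B^+$ and $B^-$ and acts on $W$ by $\tau$.

Put $\bar\lambda=\lambda-\theta\lambda$, $\breve X=\{\bar\lambda\mid\lambda\in X\}$ and $\breve X^+=\breve X\cap X^+$. Let $r$ be the rank of $\breve X$. Each $\lambda\in\breve X$ vanishes on the coroots of $L$ and satisfies $\bar\lambda=2\lambda$. Write $\nu\preceq\lambda$ if $\lambda-\nu$ is a nonnegative rational combination of simple roots. A \emph{lower set} in $\breve X^+$ is a subset that is closed downward under $\preceq$. Lower sets in $W$ are defined by the Bruhat order.

\subsection{Flag varieties and paths}
Let $\CB=G/B^+$. Write $\CB_w$ and $\CB^v$ for the Schubert and opposite Schubert varieties, $\mathring\CB_w$ and $\mathring\CB^v$ for their open cells, and $\CR_{v,w}=\CB^v\cap\CB_w$. For a lower set $\CW\subset W$, the union $\CB_\CW=\bigcup_{w\in\CW}\CB_w$ is flat over $\Z$ with reduced fibres.

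In characteristic $p$, the \emph{standard splitting} of $\CB_k$ is $T$-equivariant and compatible with all $\CB_w$ and $\CB^v$ \cite[Theorem~2.3.1]{BK05}. Its direct image on a partial flag variety is compatible with all projected Richardson varieties \cite{KLS14}.

The Demazure product $w*z$ is the largest element whose double coset lies in $B^+\dot wB^+\dot zB^+$. For $y,z\in W$, the set $\{w\mid y\le w*z\}$ has a least element, denoted by $y\triangleleft z^{-1}$. It is computed one simple reflection at a time from $y\triangleleft s=\min(y,ys)$.

For $\lambda\in X^+$, let $V(\lambda)$ be the Weyl module, with highest weight vector $v_\lambda$. Put $\nabla(\lambda)=V(\lambda)^*=H^0(\CB,\CL_\lambda)$. We view $\xi\in\nabla(\lambda)$ as the function $g\mapsto\langle\xi,gv_\lambda\rangle$, and write $v_{w\lambda}^*$ for the extremal dual vectors.

Let $W_J$ be the stabilizer of $\lambda$. A Lakshmibai--Seshadri path $\eta$ of shape $\lambda$ has a weight $\wt\eta$ and directions $\sigma_1>\dots>\sigma_m$ in $W/W_J$ \cite{Lit94}. A \emph{lift} of $\eta$ is a chain $x_1\ge\dots\ge x_m$ in $W$ with $x_i\in\sigma_i$. By Deodhar's lemma, the lifts with $x_1\le a$ have a largest member, and the lifts with $x_m\ge v$ have a smallest member, whenever such lifts exist.

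\begin{lemma}\label{lem:pointed}
Let $\operatorname{char}k=p>0$, let $a\in W$, and let $Z\subset\CB_k$ be a union of opposite Schubert varieties. Then $\nabla(\lambda)_k\to H^0(\CB_a\cap Z,\CL_\lambda)$ is onto. The target has character $\sum e^{-\wt\eta}$, summed over the paths of shape $\lambda$ that have a lift with $x_1\le a$ and $\CB^{x_m}\subset Z$.
\end{lemma}

\begin{proof}
The standard splitting of $\CB_a$ is compatible with $\CB_a\cap Z$ and with the boundary of $\CB_a$. That boundary supports an ample divisor and contains no component of $\CB_a\cap Z$. This gives the surjectivity and the vanishing of higher cohomology, for all dominant $\lambda$; see \cite{BL03} and \cite[Section~1.4]{BK05}.

The Pieri--Chevalley formula \cite{PR99,LS03} states that
\[
[\CL_\lambda][\CO_{\CB_a}]=\sum_\eta e^{-\wt\eta}[\CO_{\CB_{x_m}}]\quad\text{in }K_T(\CB).
\]
Here $\eta$ runs over the paths having a lift with $x_1\le a$, and $(x_i)$ is the largest such lift. Multiply by $[\CO_Z]$ and take Euler characteristics. We have $[\CO_{\CB_x}][\CO_Z]=[\CO_{\CB_x\cap Z}]$. Its Euler characteristic is $1$ if $\CB^x\subset Z$, and $0$ otherwise.
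\end{proof}

\subsection{$F$-singularities}\label{ss:F}
We use the following facts about algebras of finite type over $k$, where $\operatorname{char}k=p>0$.
\begin{enumerate}
\item Direct summands of strongly $F$-regular rings are strongly $F$-regular. A domain $E$ is strongly $F$-regular if, for some $c\ne0$, the ring $E[c^{-1}]$ is strongly $F$-regular and some $p^{-e}$-linear map $E\to E$ sends $c$ to $1$ \cite[Theorems~3.1 and~3.3]{HH89}. It follows that a product of two varieties is strongly $F$-regular if and only if both factors are.
\item $F$-rational rings are normal and Cohen--Macaulay, and Gorenstein $F$-rational rings are strongly $F$-regular. A local ring is $F$-rational if its quotient by a nonzerodivisor is \cite{HH94}. The $F$-rational locus is open \cite{Vel95}.
\item Schubert varieties and the ring $k[G/U^+]$ are strongly $F$-regular \cite{LRT06,Has03}.
\end{enumerate}

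\subsection{Transversality}
The next lemma is a form of the transversality of $B^+$-orbits and $B^-$-orbits. Compare \cite{KWY13} and the charts of \cite[Section~4.2]{BS26}.

\begin{lemma}\label{lem:trans}
Let $Z$ be a $B^-$-scheme of finite type over a Noetherian base, and let $\varpi:Z\to\CB$ be $B^-$-equivariant.
\begin{enumerate}
\item If $Z$ is flat over the base, then so is $\varpi^{-1}(\CB_\CW)$.
\item Let the base be $k$ and let $Z$ be integral. Then $\varpi^{-1}(\CB_\CW)$ is reduced, and $\varpi^{-1}(\CB_w)$ is empty or integral. If $Z$ is strongly $F$-regular, then so is $\varpi^{-1}(\CB_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $G\times^{B^-}Z\to\CB$, $[g,z]\mapsto g\varpi(z)$, is $G$-equivariant. It is therefore a Zariski-locally trivial fibration $G\times^{B^+}F\to\CB$. Its total space is locally the product of $Z$ with an affine space, and also locally the product of $F$ with an affine space. So $F$ inherits flatness, reducedness and strong $F$-regularity from $Z$. It also inherits irreducibility, because $B^+$ is connected.

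The total space contains $U^+\times Z$ as an open subscheme. Since $\CB_\CW$ is $U^+$-stable, $U^+\times\varpi^{-1}(\CB_\CW)$ is open in the restriction of the fibration to $\CB_\CW$. All the claims follow.
\end{proof}

\section{The symmetric space over $\Z$}\label{sec:space}

\subsection{The filtration}
Let $K$ be the closure of $G_\Q^\theta$ in $G$. It is a flat subgroup scheme of $G^\theta$. It contains $T^\theta$ and $U^-\cap L$, and it equals $G^\theta$ over $\Z[1/2]$. Put
\[
A=\Z[G]^K=\Z[G]\cap\Q[G]^K,\qquad S=\operatorname{Spec}A,
\]
and let $o\in S(\Z)$ be the image of the identity. Since $\Z[G]/A$ is torsion-free, $A_k\subset k[G]^{K_k}$.

Write a $K$-invariant function as $f=\sum f_\nu$, with $f_\nu(gt)=\nu(t)f_\nu(g)$ for $t\in T$. We call the $\nu$ with $f_\nu\ne0$ the \emph{exponents} of $f$. They lie in $\breve X$, because $T^\theta\subset K$. For a lower set $\Lambda\subset\breve X^+$, let $A_\Lambda$ consist of the $f\in A$ each of whose exponents is $\preceq$ some element of $\Lambda$. Define $A_{\preceq\lambda}$ and $A_{\prec\lambda}$ accordingly. For $f\in A_{\preceq\lambda}$ we call $f_\lambda$ the \emph{leading term}.

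Bao--Song \cite{BS24} obtained the following filtration from $\imath$canonical bases. We give a short proof that includes characteristic $2$, based on the bound of Grosshans \cite{Gro92}.

\begin{prop}\label{prop:fil}
We have $A_k=k[G]^{K_k}$, and restriction to $U_P^-T$ is injective on $A_k$. The formation of $A_\Lambda$ commutes with base change to $k$. If $\lambda$ is maximal in $\Lambda$, then $f\mapsto f_\lambda$ induces a $G$-isomorphism $A_\Lambda/A_{\Lambda\setminus\{\lambda\}}\cong\nabla(\lambda)$.
\end{prop}

\begin{proof}
The group $B^-\cap G^\theta=(U^-\cap L)T^\theta$ has the same dimension in all characteristics, and so does $K$. In characteristic zero $B^-K$ is dense in $G$. By dimensions, $B^-K_k=U_P^-TK_k$ is dense in $G_k$ for every $k$. This gives the injectivity.

Let $f\in k[G]^{K_k}$. By density, the module generated by $f$ under right translation is spanned by the $B^-$-translates of $f$. So each of its weights lies below an exponent of $f$. Hence, for a maximal exponent $\nu$, the function $f_\nu$ is right $U^+$-invariant. Thus $\nu\in\breve X^+$ and $f_\nu\in\nabla(\nu)_k$.

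We may assume that $\Lambda$ is finite. By the previous paragraph, the subspace of $k[G]^{K_k}$ defined by $\Lambda$ has dimension at most $d=\sum_{\lambda\in\Lambda}\operatorname{rk}\nabla(\lambda)$. It contains $A_\Lambda\otimes k$. The Cartan--Helgason theorem \cite{Vus74} states that $\Q[G]^K\cong\bigoplus_{\lambda\in\breve X^+}\nabla(\lambda)_\Q$, so $A_\Lambda$ has rank at least $d$. Equality therefore holds throughout. In particular $A_\Lambda\to\nabla(\lambda)$ is onto modulo every prime, hence onto.
\end{proof}

Thus $\operatorname{gr}A=R=\bigoplus_{\lambda\in\breve X^+}\nabla(\lambda)$. The multiplication maps $\nabla(\lambda)\otimes\nabla(\nu)\to\nabla(\lambda+\nu)$ are onto, so $R$ and $A$ are finitely generated.

\subsection{The open chart}
Put $\breve T=\operatorname{Spec}\Z[\breve X]$, $\Omega=U_P^-\times\breve T$ and $C=\Z[\Omega]$. Restriction gives an inclusion $A\subset C$, with $f(n,t)=\sum f_\nu(n)t^\nu$. It stays injective modulo every prime. An element of $\nabla(\nu)_k$, for $\nu\in\breve X^+$, is determined by its restriction to $U_P^-$. So the maximal exponents of $f$ can be read off from this expansion.

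Let $\pi:S\to\CB$ be the map $x\mapsto\mu(x)B^+$. We have
\begin{equation}\label{eq:equiv}
\mu(gx)=g\mu(x)\vartheta(g)^{-1},
\end{equation}
so $\pi$ is $B^-$-equivariant. For $n\in U_P^-$ and $t\in T$,
\begin{equation}\label{eq:chart}
\mu(nto)=n\,t\theta(t)^{-1}\dot w_\bullet^{-1}\vartheta(n)^{-1},
\qquad \pi(nto)=n\dot w_\bullet B^+ .
\end{equation}
The map $n\mapsto n\dot w_\bullet B^+$ identifies $U_P^-$ with $\mathring\CB^{\wb}$.

Part (2) of the next lemma is the classical limit of \cite[Theorem~B]{SZ26}.

\begin{lemma}\label{lem:chart}
\begin{enumerate}
\item For $\lambda\in\breve X^+$ and $\xi\in\nabla(\lambda)$, the function $m_\xi(x)=\langle\xi,\mu(x)v_\lambda\rangle$ lies in $A_{\preceq2\lambda}$. Its leading term is the product $\xi\cdot v_\lambda^*$.
\item The map $\Omega\to S$ is an open immersion, and $\Omega$ is dense in every fibre. Consequently $\pi(S)\subset\CB^{\wb}$.
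\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:chart}, $m_\xi(n,t)=\xi(n)t^{2\lambda}$. This proves (1).

For $\lambda\in\breve X^+$, the ring $A_\Q$ contains a $B^-$-eigenfunction restricting to $t^\lambda$. It lies in $A$, because $C/A$ is torsion-free. Choose $\lambda_0\in\breve X^+$ with $\CL_{\lambda_0}$ ample on $G/P$. Then $A[t^{-\lambda_0}]$ contains $\Z[\breve X]$. By (1) it contains $\xi|_{U_P^-}$ for all $\xi\in\nabla(j\lambda_0)$ and $j\geq 0$, and these functions span $\Z[U_P^-]$. So $A[t^{-\lambda_0}]=C$. Density holds because $A_k\subset C_k$.
\end{proof}

The union of the Schubert divisors of $\CB$ is the zero scheme of the section $v_{w_0\rho}^*$ of $\CL_\rho$. Let $D$ be its pullback under $\pi$. This is a Cartier divisor on $S$. On $\Omega$ it has the equation $\Delta(n)=\langle v_{w_0\rho}^*,n\dot w_\bullet v_\rho\rangle$. Consider the relative top form
\[
\omega=\Delta^{-1}\,dn\wedge d\log t ,
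\]
where $dn$ and $d\log t$ are generating invariant forms on $U_P^-$ and $\breve T$.

\begin{prop}\label{prop:S}
The variety $S_k$ is normal and Gorenstein, and $\omega$ has divisor $-D_k$ on it. If $\operatorname{char}k=p>0$, then $S_k$ is strongly $F$-regular.
\end{prop}

\begin{proof}
In characteristic zero $S_k$ is smooth. Let $\operatorname{char}k=p$. The ring $R_k$ is a direct summand of $k[G/U^+]$, so it is strongly $F$-regular. Filter $A_k$ by the height $\langle\lambda,2\rho^\vee\rangle$. The Rees algebra $\mathcal A$ is $\mathbb N$-graded. It has an element $s$ of degree one with $\mathcal A/(s)=R_k$ and $\mathcal A[s^{-1}]=A_k[s^{\pm1}]$. Its non-$F$-rational locus is closed, is stable under $\mathbb G_m$, and misses $\{s=0\}$. Hence it is empty. So $A_k$ is $F$-rational, normal and Cohen--Macaulay.

We claim that $\operatorname{div}\omega=-D$ on the smooth locus of $S$ over $\Z$. This is clear on $\Omega$. Every prime divisor outside $\Omega$ meets the generic fibre, so we may work over $\Q$.

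The group $K_\Q$ preserves a nondegenerate symmetric form on $\mathfrak g/\mathfrak k$. So the square of the canonical bundle of $S_\Q$ has an invariant trivialization $\omega_2$. Let $2\rho_P=\rho+\wb\rho$ be the sum of the roots of $U_P^+$. Invariance under $U_P^-T$ forces $\omega_2$ to be a constant multiple of $t^{4\rho_P}(dn\wedge d\log t)^2$.

The function $\varphi=\langle v_{2w_0\rho}^*,\mu\,v_{2\rho}\rangle$ has divisor $2D$. Since $\overline{\wb\rho}=2\rho_P$, formula \eqref{eq:chart} gives $\varphi=\pm\Delta^2t^{4\rho_P}$. Thus $\omega^2$ is a constant multiple of $\omega_2/\varphi$, and the claim follows.

Restrict the claim to the smooth locus of the normal variety $S_k$. Its canonical divisor is then the Cartier divisor $-D_k$. So $S_k$ is Gorenstein, and Section~\ref{ss:F}(2) finishes the proof.
\end{proof}

\subsection{The strata and the splitting}
For a lower set $\CW\subset W$, put $S^\CW=\pi^{-1}(\CB_\CW)$, and let $\fa_\CW\subset A$ be its ideal. In particular $S^w=\pi^{-1}(\CB_w)$.

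\begin{prop}\label{prop:strata}
The scheme $S^\CW$ is flat over $\Z$ with reduced fibres. The fibre $S_k^w$ is nonempty if and only if $w\ge\wb$. In that case it is integral of dimension $\ell(w)-\ell(\wb)+r$, it meets $\Omega$, and it is strongly $F$-regular if $\operatorname{char}k>0$.
\end{prop}

\begin{proof}
We have $\pi(S)\subset\CB^{\wb}$ and $S^w\cap\Omega=(\CB_w\cap\mathring\CB^{\wb})\times\breve T$. Apply Lemma~\ref{lem:trans} and Proposition~\ref{prop:S}.
\end{proof}

Let $\operatorname{char}k=p>0$. The standard splitting induces a splitting $\phi_0$ of $U_P^-\cong\mathring\CB^{\wb}$. Define a splitting $\phi$ of $C_k$ by
\begin{equation}\label{eq:phi}
\phi\Big(\sum_\nu g_\nu t^\nu\Big)=\sum_{\nu\in\breve X}\phi_0(g_{p\nu})\,t^\nu,
\qquad g_\nu\in k[U_P^-].
\end{equation}

\begin{prop}\label{prop:split}
The splitting $\phi$ preserves $A_k$ and all the ideals $\fa_{\CW,k}$.
\end{prop}

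\begin{proof}
Write $\phi_0$ as a section $h\,(dn)^{1-p}$ of the $(1-p)$-th power of the canonical bundle \cite[Section~1.3]{BK05}. It is compatible with the reduced divisor of $\Delta$, so $\Delta^{p-1}$ divides $h$. By $T$-equivariance, $h$ has the weight of $\Delta^{p-1}$. Hence $h$ is a constant multiple of $\Delta^{p-1}$, and $\phi$ is given by a constant multiple of $\omega^{1-p}$. This section is regular on the smooth locus of $S_k$, by Proposition~\ref{prop:S}. By normality, $\phi$ preserves $A_k$.

The map $\phi$ preserves the ideal of $S_k^\CW\cap\Omega$ in $C_k$. By Proposition~\ref{prop:strata}, the intersection of that ideal with $A_k$ is $\fa_{\CW,k}$.
\end{proof}

\section{The degeneration}\label{sec:deg}

In this section we work over $k$ and drop the subscript. Fix a lower set $\CW\subset W$ and put $Y^\CW=\bigcup_{w\in\CW}Y^w$. Let $\fb_{\CW,\lambda}\subset\nabla(\lambda)$ be the space of sections vanishing on $Y^\CW$.

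\subsection{Points in the limit}
The first step produces the points of $Y^\CW$ as limits of explicit curves in $S^\CW$.

\begin{lemma}\label{lem:lower}
Let $f\in\fa_\CW$, and let $\gamma$ be a strictly dominant cocharacter of $T$. Suppose that $\lambda$ is the only exponent of $f$ at which $\langle\cdot,\gamma\rangle$ is maximal. Then $f_\lambda\in\fb_{\CW,\lambda}$.
\end{lemma}

\begin{proof}
Fix $w\in\CW$ and $b\in W^P$. The group $U_b=U^-\cap\dot b^{-1}U^+\dot b$ lies in $U_P^-$. For $s\ne0$ and $m\in U_b$, put
\[
t_s=\gamma(s)^{-1},\qquad a_s=t_s\theta(t_s)^{-1},\qquad m_s=a_sma_s^{-1}.
\]
Each root $\beta$ of $U_P^+$ satisfies $\langle\bar\beta,\gamma\rangle>0$. So $m_s$ extends to $s=0$, with $m_0=1$.

For $n\in B^-$, consider the point $x=n\dot b\,m_st_s\,o$. From $\theta(a_s)=a_s^{-1}$ we get $a_s\theta(m_s)^{-1}=\theta(m)^{-1}a_s$. Hence
\begin{equation}\label{eq:family}
\pi(x)=n\dot b\,m_s\,\dot w_\bullet^{-1}\,\vartheta(\dot bm)^{-1}B^+ .
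\end{equation}
The right side makes sense at $s=0$. It defines a $B^-$-equivariant map
\[
\varpi:B^-\times U_b\times\mathbb A^1\to\CB .
\]
By Lemma~\ref{lem:trans}(1) over the base $\mathbb A^1$, the scheme $\varpi^{-1}(\CB_w)$ has no component inside $\{s=0\}$.

The function
\[
s^{\langle\lambda,\gamma\rangle}f(x)=\sum_\nu s^{\langle\lambda-\nu,\gamma\rangle}f_\nu(n\dot b\,m_s)
\]
is regular on $B^-\times U_b\times\mathbb A^1$, and equals $f_\lambda(n\dot b)$ at $s=0$. It vanishes on $\varpi^{-1}(\CB_w)$ for $s\neq0$, hence also for $s=0$. So $f_\lambda(n\dot b)=0$ as soon as $\varpi(n,m,0)\in\CB_w$ for some $m$.

Put $g=n\dot b\dot w_\bullet^{-1}$ and $z=\tau(b)$, and suppose that $gB^+\in\mathring\CB_{w*z}$. Then $g=g_1g_2$ with $g_1\in B^+\dot wB^+$ and $g_2\in B^+\dot zB^+$. As $m$ varies, $\vartheta(\dot bm)^{-1}B^+$ runs over the whole cell $\mathring\CB_{z^{-1}}$. Choose $m$ so that this flag is $g_2^{-1}B^+$. Then $\varpi(n,m,0)=g_1B^+\in\CB_w$.

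Thus $f_\lambda$ vanishes on the image of $\mathring\CB^{b\wb}\cap\mathring\CB_{w*z}$. That image is dense in $\pr(\CR_{b\wb,w*z})$.
\end{proof}

\subsection{Equations of the limit}
Fix $\lambda\in\breve X^+$ with stabilizer $W_J$, so that $J\supset\mathbf I_\bullet$. Let $\pr_J:\CB\to G/P_J$ be the projection and $W^J$ the set of minimal coset representatives. Write $\mathring\CB_J^b=B^-\dot bP_J/P_J$. Let $Y'\subset G/P_J$ be the common zero set of the leading terms of the spaces $\fa_\CW\cap A_{\preceq j\lambda}$, for $j\ge1$.

\begin{lemma}\label{lem:upper}
The set $Y'$ is the image of $Y^\CW$ in $G/P_J$. For each $b\in W^J$,
\[
Y'\cap\mathring\CB^b_J\subset\bigcup_{w\in\CW}\pr_J\big(\CR_{b\wb,\,w*\tau(b)}\big).
\]
\end{lemma}

\begin{proof}
The image of $Y^\CW$ lies in $Y'$, by Lemma~\ref{lem:lower}. Since $W^J\subset W^P$, it remains to prove the displayed inclusion.

Let $y=hP_J\in Y'$, with $h\in U^-\dot b$. Then $\vartheta(h)\in B^+\dot z B^+$ for $z=\tau(b)$. For $x\in S^\CW$, formula \eqref{eq:equiv} gives $\mu(x)\vartheta(h)B^+=h\,\pi(h^{-1}x)$. This flag therefore lies in the closed set
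\[
Z_h=h\CB^{\wb}\cap\bigcup_{w\in\CW}\CB_{w*z}.
\]

Suppose that $y\notin\pr_J(Z_h)$. Then some $\xi\in\nabla(j\lambda)$, with $j\geq 1$, vanishes on $Z_h$ but not at $y$. The function
\[
x\longmapsto\langle\xi,\mu(x)\vartheta(h)v_{j\lambda}\rangle
\]
lies in $\fa_\CW$. It is the translate by $h$ of $m_{h^{-1}\xi}$. By Lemma~\ref{lem:chart}(1), its leading term is $\xi\cdot hv_{j\lambda}^*$. This does not vanish at $y$, which contradicts $y\in Y'$.

So some flag $F\in Z_h$ lies over $y$. Then $h^{-1}F\in\CB^{\wb}\cap P_J/B^+$. Let $L_J$ be the Levi factor of $P_J$. We get $h^{-1}F\in(B^-\cap L_J)\dot cB^+/B^+$ for some $c\in W_J$ with $c\ge\wb$. Since $b\in W^J$, we have $\dot b(B^-\cap L_J)\dot b^{-1}\subset B^-$ and $bc\ge b\wb$. Hence $F\in\mathring\CB^{bc}\subset\CB^{b\wb}$. Thus $F\in\CR_{b\wb,w*z}$ for some $w\in\CW$.
\end{proof}

\subsection{The associated graded ideal}

\begin{thm}\label{thm:deg}
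Let $\operatorname{char}k=p>0$, and let $\lambda$ be maximal in a finite lower set $\Lambda$. Then $f\mapsto f_\lambda$ maps $\fa_\CW\cap A_\Lambda$ onto $\fb_{\CW,\lambda}$.
\end{thm}

\begin{proof}
We first show that each $\xi\in\fb_{\CW,\lambda}$ is the leading term of an element of $\fa_\CW\cap A_{\preceq\lambda}$. By Lemma~\ref{lem:upper}, $\xi$ vanishes on $Y'$. The leading terms of $\fa_\CW$ form an ideal, so the Nullstellensatz gives $f\in\fa_\CW\cap A_{\preceq p^e\lambda}$ with leading term $\xi^{p^e}$, for some $e$. By Proposition~\ref{prop:split} and \eqref{eq:phi}, the element $\phi^e(f)$ lies in $\fa_\CW\cap A_{\preceq\lambda}$ and has leading term $\xi$.

Now let $f\in\fa_\CW\cap A_\Lambda$. Choose a strictly dominant $\gamma$ that is injective on $\Lambda$. Let $\nu$ be the exponent of $f$ at which $\gamma$ is maximal; it lies in $\Lambda$. By Lemma~\ref{lem:lower} and the first paragraph, we can remove $f_\nu$ by subtracting an element of $\fa_\CW\cap A_{\preceq\nu}$. Repeating this gives
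\[
\fa_\CW\cap A_\Lambda=\sum_{\nu\in\Lambda}\fa_\CW\cap A_{\preceq\nu}.
\]
Only the summand $\nu=\lambda$ contributes to $f_\lambda$. Lemma~\ref{lem:lower} applies to it, so $f_\lambda\in\fb_{\CW,\lambda}$.
\end{proof}

\section{Path bases}\label{sec:basis}

\subsection{The character formula}
Let $\eta$ be a path of shape $\lambda\in\breve X^+$, with directions $\sigma_1>\dots>\sigma_m$. Let $b$ be the shortest element of $\sigma_m$. Let $y_1\ge\dots\ge y_m=b\wb$ be the smallest lift of $\eta$ with last term $b\wb$. Define
\begin{equation}\label{eq:key}
w(\eta)=y_1\triangleleft\tau(b)^{-1}.
\end{equation}
Thus $w(\eta)\le w$ if and only if $\eta$ has a lift with $w*\tau(b)\ge x_1$ and $x_m\ge b\wb$.

\begin{prop}\label{prop:char}
Let $\operatorname{char}k=p>0$. For every lower set $\CW\subset W$,
\[
\ch\big(\nabla(\lambda)_k/\fb_{\CW,\lambda}\big)=\sum_{w(\eta)\in\CW}e^{-\wt\eta},
\]
where $\eta$ runs over the paths of shape $\lambda$.
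\end{prop}

\begin{proof}
First let $\CW=\{x\mid x\le w\}$, and use the notation of Lemma~\ref{lem:upper}. For $b\in W^J$, put
\[
\Pi_b=\pr_J(\CR_{b\wb,w*\tau(b)}),\qquad \Pi_b'=\Pi_b\setminus\mathring\CB_J^b .
\]
These closed sets and $Y'$ are compatibly split in $G/P_J$, where $\CL_\lambda$ is ample. So their unions and intersections are reduced, and $\nabla(\lambda)_k$ surjects onto the sections on each of them. In particular $\nabla(\lambda)_k/\fb_{\CW,\lambda}=H^0(Y',\CL_\lambda)$.

Filter $Y'$ by closed unions of opposite Schubert cells, adding one cell at a time. By Lemma~\ref{lem:upper}, the step for the cell $\mathring\CB^b_J$ attaches $\Pi_b$ along $\Pi_b'$. Hence
\[
\ch H^0(Y',\CL_\lambda)=\sum_{b\in W^J}\big(\ch H^0(\Pi_b,\CL_\lambda)-\ch H^0(\Pi_b',\CL_\lambda)\big).
\]

The set $\Pi_b$ is the image of $\CB_{w*\tau(b)}\cap\CB^{b\wb}$. The set $\Pi_b'$ is the image of $\CB_{w*\tau(b)}\cap Z$, where $Z$ is the union of the $\CB^x$ with $x\ge b\wb$ and $x\notin bW_J$. Each intersection has the same sections of $\CL_\lambda$ as its image, since both spaces are the same quotient of $\nabla(\lambda)_k$. By Lemma~\ref{lem:pointed}, the term for $b$ counts the paths with $\sigma_m=bW_J$ and $w(\eta)\le w$. This proves the formula in the principal case.

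For two lower sets $\CW$ and $\CW'$, we claim that
\begin{equation}\label{eq:lattice}
\fb_{\CW\cup\CW',\lambda}=\fb_{\CW,\lambda}\cap\fb_{\CW',\lambda},
\qquad
\fb_{\CW\cap\CW',\lambda}=\fb_{\CW,\lambda}+\fb_{\CW',\lambda}.
\end{equation}
The first equality holds by definition, and so does the inclusion $\supset$ in the second.

The scheme $\CB_\CW\cap\CB_{\CW'}$ is reduced, so $\fa_{\CW\cap\CW'}=\fa_\CW+\fa_{\CW'}$. By Theorem~\ref{thm:deg}, an element of $\fb_{\CW\cap\CW',\lambda}$ is then the leading term of some $f+f'\in A_{\preceq\lambda}$, with $f\in\fa_\CW$ and $f'\in\fa_{\CW'}$. Choose $f$ and $f'$ in $A_\Lambda$ with $\Lambda\ni\lambda$ as small as possible. Suppose that $\Lambda$ has a maximal element $\nu\ne\lambda$. Then $f_\nu=-f'_\nu$ lies in $\fb_{\CW\cup\CW',\nu}$. Subtract from $f$, and add to $f'$, an element of $\fa_{\CW\cup\CW'}\cap A_{\preceq\nu}$ with this leading term. This makes $\Lambda$ smaller, a contradiction. So $f,f'\in A_{\preceq\lambda}$, and \eqref{eq:lattice} follows.

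Both sides of the formula thus satisfy inclusion--exclusion in $\CW$. The general case follows by induction on $|\CW|$.
\end{proof}

\subsection{The integral basis}

\begin{thm}\label{thm:basis}
There is a $\Z$-basis $\{f_\eta\}$ of $A$, indexed by the paths of shapes in $\breve X^+$, with the following properties.
\begin{enumerate}
\item $f_\eta$ is a $T$-eigenvector of weight $-\wt\eta$.
\item For every lower set $\Lambda$, the $f_\eta$ of shape in $\Lambda$ span $A_\Lambda$.
\item For every lower set $\CW$, the $f_\eta$ with $w(\eta)\notin\CW$ span $\fa_\CW$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Lambda$ be finite and $\operatorname{char}k=p$. By Proposition~\ref{prop:strata} there is an inclusion
\begin{equation}\label{eq:bc}
(\fa_\CW\cap A_\Lambda)\otimes k\subset\fa_{\CW,k}\cap(A_\Lambda)_k .
\end{equation}
By generic freeness applied to $A/\fa_\CW$, it is an equality for large $p$. By Theorem~\ref{thm:deg} and Proposition~\ref{prop:char}, the dimension of the right side does not depend on $p$. So \eqref{eq:bc} is an equality for all $p$.

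Fix $\lambda$, and let $M_\CW\subset\nabla(\lambda)$ be the group of leading terms of $\fa_\CW\cap A_{\preceq\lambda}$. By \eqref{eq:bc}, $M_\CW\otimes k$ maps onto $\fb_{\CW,\lambda}$, and the two spaces have the same dimension. So $M_\CW$ is a direct summand of $\nabla(\lambda)$ whose reduction modulo each prime is $\fb_{\CW,\lambda}$.

For $w\in W$, put $\CW(w)=\{x\mid x\not\ge w\}$. The module
\[
N_w=M_{\CW(w)}/M_{\CW(w)\cup\{w\}}
\]
is free, with character $\sum_{w(\eta)=w}e^{-\wt\eta}$. Choose a basis of weight vectors in $N_w$ and label it by these paths. Lift it to weight vectors $f_\eta\in\fa_{\CW(w)}\cap A_{\preceq\lambda}$. Then $f_\eta\in\fa_\CW$ whenever $w(\eta)\notin\CW$.

Let $w$ be a minimal element of $W\setminus\CW$. Then $\CW\subset\CW(w)$, so there is a map $N_w\to M_\CW/M_{\CW\cup\{w\}}$. By the first equality in \eqref{eq:lattice}, it is injective modulo every prime. Its source and target are free of the same rank, so it is an isomorphism.

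By downward induction on $\CW$, the leading terms of the $f_\eta$ with $w(\eta)\notin\CW$ form a basis of $M_\CW$. The case $\CW=\emptyset$, with Proposition~\ref{prop:fil}, shows that $\{f_\eta\}$ is a basis of $A$ satisfying (2).

Finally, the $f_\eta$ of shape in $\Lambda$ with $w(\eta)\notin\CW$ span a direct summand of $A$. It is contained in $\fa_\CW\cap A_\Lambda$ and has the same rank. This proves (3).
\end{proof}

\begin{cor}\label{cor:deg}
Theorem~\ref{thm:deg} also holds in characteristic zero. In every characteristic, the irreducible components of $Y^w$ are the varieties $\pr(\CR_{b\wb,\,w\tau(b)})$ for which
\[
b\in W^P,\qquad \ell(w\tau(b))=\ell(w)+\ell(b),\qquad b\wb\le w\tau(b).
\]
\end{cor}

\begin{proof}
In characteristic zero, Lemma~\ref{lem:lower} gives $M_\CW\otimes k\subset\fb_{\CW,\lambda}$. Richardson varieties are flat over $\Z$. So an integral section vanishing on $Y^\CW$ in characteristic zero also vanishes on it modulo $p$. Hence $\dim\fb_{\CW,\lambda}\le\operatorname{rk}M_\CW$, and equality holds. The first claim now follows from Theorem~\ref{thm:basis}.

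The ring $\operatorname{gr}k[S^w]$ is the quotient of a Rees domain by one element. So it is equidimensional of dimension $\dim S_k^w$, and $Y^w$ is equidimensional of dimension $\ell(w)-\ell(\wb)$. The map $\pr$ is injective on $\mathring\CB^{b\wb}$. Hence the term for $b$ in \eqref{eq:Y}, if nonempty, has dimension $\ell(w*\tau(b))-\ell(b)-\ell(\wb)$. Distinct $b$ give distinct varieties, since their generic points lie in different cells.
\end{proof}

\section{Equivariant embeddings}\label{sec:emb}

\subsection{Integral models}
Let $\ell_1,\dots,\ell_m:\breve X\to\Z$ be linear forms that are nondecreasing for $\preceq$. For $\mathbf n\in\Z^m$, let $A_{\mathbf n}=A_\Lambda$, where $\Lambda$ is the lower set defined by $\ell_j(\lambda)\le n_j$ for all $j$. Put
\[
E=\bigoplus_{\mathbf n\in\Z^m}A_{\mathbf n}s^{\mathbf n}\subset A[s_1^{\pm1},\dots,s_m^{\pm1}].
\]
The pairs $(\lambda,\mathbf n)$ that occur form a finitely generated monoid. So $E$ is finitely generated, by Proposition~\ref{prop:fil}. For $\mathbf d\in\Z^m$, define
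\[
\mathbf X=\operatorname{Proj}\bigoplus_{n\ge0}A_{n\mathbf d}.
\]
Let $E^w$ be the image of $E$ in $\CO(S^w)[s_1^{\pm1},\dots,s_m^{\pm1}]$. Let $\mathbf X^w\subset\mathbf X$ be the corresponding closed subscheme.

In characteristic different from $2$, the $G$-invariant valuations of $G/K$ correspond to the nondecreasing linear forms \cite{Kno91,DCS99}. Take the forms attached to the boundary divisors of an embedding. The choice $\mathbf d=0$ recovers any affine embedding. The coefficients of an ample boundary divisor recover any projective embedding that has one. The affine models and the model of the wonderful compactification are those of \cite{BS25}.

\subsection{$F$-regularity in all characteristics}

\begin{thm}\label{thm:emb}
Let $w\ge\wb$.
\begin{enumerate}
\item The image of $A_{\mathbf n}$ in $\CO(S^w)$ has as a $\Z$-basis the $f_\eta$ with $w(\eta)\le w$ whose shapes $\lambda$ satisfy $\ell_j(\lambda)\le n_j$ for all $j$. The scheme $\mathbf X^w$ is flat over $\Z$, and its geometric fibres are integral.
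\item If $\operatorname{char}k=p>0$, then $\mathbf X_k$ has a splitting compatible with all $\mathbf X_k^w$ and with the boundary.
\item If $\operatorname{char}k=p>0$, then $E_k^w$ and $\mathbf X_k^w$ are strongly $F$-regular. If moreover $\mathbf X$ is projective, then $\mathbf X_k^w$ is globally $F$-regular.
\end{enumerate}
\end{thm}

\begin{proof}
The basis in (1) comes from Theorem~\ref{thm:basis}. It is part of a basis of $\CO(S^w)$. So $E^w$ is free over $\Z$, and $E^w_k$ is a subring of the domain $k[S^w][s_1^{\pm1},\dots,s_m^{\pm1}]$. This proves (1).

Let $\operatorname{char}k=p$. By \eqref{eq:phi} and Proposition~\ref{prop:split},
\begin{equation}\label{eq:floor}
\phi\big((A_{\mathbf n})_k\big)\subset(A_{\lfloor\mathbf n/p\rfloor})_k .
\end{equation}
For $\mathbf c\in\{0,\dots,p-1\}^m$, define
\[
\phi_{\mathbf c}(fs^{\mathbf n})=
\begin{cases}
\phi(f)\,s^{(\mathbf n-\mathbf c)/p}&\text{if }\mathbf n\equiv\mathbf c\pmod p,\\
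0&\text{otherwise.}
\end{cases}
\]
By \eqref{eq:floor}, this is a $p^{-1}$-linear map $E_k\to E_k$. By Proposition~\ref{prop:split}, it descends to each $E_k^w$. The map $\phi_{\mathbf 0}$ is a splitting, and by \eqref{eq:floor} it preserves the ideals $s_jE_k$. These ideals define the boundary, so (2) follows.

For (3), put $s=s_1\cdots s_m$. Then $\phi_{(1,\dots,1)}(s)=1$. The ring
\[
E_k^w[s^{-1}]=k[S^w][s_1^{\pm1},\dots,s_m^{\pm1}]
\]
is strongly $F$-regular by Proposition~\ref{prop:strata}. So $E^w_k$ is strongly $F$-regular, by Section~\ref{ss:F}(1).

We may add the form $\ell_0=0$ with $d_0=1$, which does not change $\mathbf X$. The homogeneous coordinate ring of $\mathbf X_k^w$ is then the part of $E_k^w$ with degrees in $\Z\mathbf d$. It is a direct summand, hence strongly $F$-regular. This gives both claims about $\mathbf X_k^w$; see \cite{Smi00}.
\end{proof}

In particular, the fibres of $\mathbf X^w$ in characteristic zero are of strongly $F$-regular type, and so have rational singularities \cite{Smi97}. In every characteristic the fibres are normal and Cohen--Macaulay.

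\subsection{The wonderful compactification}
Let $G$ be adjoint. Then $\breve X$ has the basis $\{\bar\alpha_j\}$, where $j$ runs over the $\tau$-orbits of white nodes. This basis spans the cone $\{\nu\succeq0\}$ in $\breve X\otimes\Q$. Let $\{\ell_j\}$ be the dual basis. Choose $\lambda_0\in\breve X^+$ with $\CL_{\lambda_0}$ ample on $G/P$, and put $d_j=\ell_j(\lambda_0)$. Then
\[
\mathbf X=\operatorname{Proj}\bigoplus_{n\geq0} A_{\preceq n\lambda_0}
\]
is the model of the wonderful compactification. The ideal $\bigoplus_nA_{\prec n\lambda_0}$ defines its closed orbit $G/P$.

\begin{cor}\label{cor:closed}
Over every $k$, the scheme-theoretic intersection of $\mathbf X_k^w$ with the closed orbit is the reduced scheme $Y^w$.
\end{cor}

\begin{proof}
Let $\CW=\{x\mid x\le w\}$. By Theorem~\ref{thm:deg} and Corollary~\ref{cor:deg}, the intersection has homogeneous coordinate ring $\bigoplus_n\nabla(n\lambda_0)_k/\fb_{\CW,n\lambda_0}$. This is the homogeneous coordinate ring of $Y^w$.
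\end{proof}

\end{document}
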